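\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremzero}{Theorem 0}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\newcommand{\tO}{\mathtt 0}
\newcommand{\tL}{\mathtt 1}
\newcommand{\tN}{\mathtt q}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\LandauO}{\mathcal O}

\begin{document}

\title[Binomial coefficients divisible by powers of primes]
{A short proof of the Spiegelhofer--Wallner formula for counting binomial coefficients divisible by powers of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, and write $\vartheta_p(j,n)$ for the number of $t\in\{0,\ldots,n\}$ such that $\binom nt$ has $p$-adic valuation $j$.
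By work of Barat and Grabner and of Rowland, $\vartheta_p(j,n)/\vartheta_p(0,n)$ is a polynomial $P_j$ in the numbers of occurrences of certain blocks among the base-$p$ digits of $n$.
Spiegelhofer and Wallner (Acta Arith.\ 181, 2017) showed that $P_j$ is unique, and that the coefficients of a fixed monomial in $P_0,P_1,\ldots$ are generated by a product of logarithms of explicit rational functions.
We give a short proof of all these statements, and of the closed form of the rational functions, starting from Kummer's theorem.
It rests on one $2\times2$ determinant and one inclusion--exclusion identity for block counts.
\end{abstract}

\maketitle

\section{Introduction}
In 1852, Kummer~\cite{K1852} determined the exponent $\nu_p\binom nt$ of a prime $p$ in a binomial coefficient:
for $0\leq t\leq n$, it equals the number of \emph{carries} in the base-$p$ addition of $t$ and $n-t$.
The large literature that has grown out of this theorem is surveyed by Granville~\cite{G1997}.

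Our subject is the distribution of this exponent along a row of Pascal's triangle, that is, the numbers
\[
\vartheta_p(j,n)=\#\Bigl\{t\in\{0,\ldots,n\}:\nu_p\binom nt=j\Bigr\}\qquad(j,n\geq0).
\]
If $n$ has the base-$p$ digits $n_{\mu-1},\ldots,n_0$, Fine's formula~\cite{F1947} reads
\begin{equation}\label{eqn:fine}
\vartheta_p(0,n)=(n_{\mu-1}+1)\cdots(n_0+1).
\end{equation}
For $j\geq1$ one has to look at blocks of digits as well.

\begin{notation}
The prime $p$ is fixed, and $\tN$ stands for the digit $p-1$.
A \emph{word} is a finite, possibly empty, string $v=v_{\mu-1}\cdots v_0$ over $\{\tO,\ldots,\tN\}$; leading zeros are allowed.
It has length $\abs v=\mu$ and value $(v)_p=\sum_iv_ip^i$.
For a nonempty word $w$, we let $\abs v_w$ count the occurrences of $w$ as a contiguous block in $v$, overlaps permitted.

A word is \emph{admissible} if it has at least two letters, its leftmost letter is not $\tO$, and its rightmost letter is not $\tN$.
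The admissible words form the set $W$, and those of length at most $j+1$ form the finite set $W_j$.
For $w\in W$, leading zeros of $v$ have no effect on $\abs v_w$, so we may put $\abs n_w=\abs v_w$ for any word $v$ of value $n$.
Logarithms and exponentials are those of formal power series in $x$.
\end{notation}

\begin{theoremzero}[Barat--Grabner~\cite{BG2001}, Rowland~\cite{R2011}]
For each $j\geq0$ there is a polynomial $P_j$ of degree $j$ in the variables $X_w$, $w\in W_j$, such that
\begin{equation}\label{eqn:represent}
P_j\bigl((\abs n_w)_w\bigr)=\frac{\vartheta_p(j,n)}{\vartheta_p(0,n)}\qquad\text{for all }n\geq0.
\end{equation}
\end{theoremzero}

Spiegelhofer and Wallner~\cite{SW2017} proved that~\eqref{eqn:represent} determines $P_j$, and they found all of its coefficients.

\begin{theorem*}[Spiegelhofer--Wallner]
There are explicit rational functions $r_w$, $w\in W$, with $r_w(0)=1$, such that every monomial $\prod_wX_w^{k_w}$ has the coefficient
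\[
\bigl[x^j\bigr]\prod_w\frac{\bigl(\log r_w(x)\bigr)^{k_w}}{k_w!}
\]
in $P_j$, for all $j\geq0$.
\end{theorem*}

The purpose of this paper is a simpler proof of this theorem, in the complete form given in Theorem~\ref{thm:main} and Proposition~\ref{prp:numerator}.
Of the results quoted, only Kummer's theorem is assumed.
In particular, Theorem~0 and the uniqueness of $P_j$ are proved along the way.

\smallskip\noindent
\textit{Plan of the paper.}
Section~\ref{sec:matrix} recalls a matrix product due to Rowland, and Section~\ref{sec:earlier} compares our argument with the original one.
In Section~\ref{sec:results} we state three propositions and deduce the theorem from them.
The matrix product and the propositions are proved in Section~\ref{sec:proofs}.

\subsection{A matrix product for the values $\vartheta_p(j,n)$}\label{sec:matrix}
For a word $v$ of value $n$ we set, following~\cite{SW2017},
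\[
T_v(x)=\sum_{j\geq0}\vartheta_p(j,n)x^j=\sum_{0\leq t\leq n}x^{\nu_p\binom nt},
\qquad
\overline T_v(x)=\frac{T_v(x)}{T_v(0)}.
\]
Carlitz~\cite{C1967} found a recurrence for the coefficients of these polynomials, and Rowland~\cite{R2017} obtained the following matrix form of it.
(Rowland's matrices are the transposes of ours.)
For a digit $d$ and a word $v=v_{\mu-1}\cdots v_0$, let
\[
M_d=\begin{pmatrix}d+1&dx\\p-1-d&(p-d)x\end{pmatrix},
\qquad
M_v=M_{v_{\mu-1}}\cdots M_{v_0},
\]
the empty product being the identity matrix.

\begin{lemma}[{Rowland~\cite[Theorem~1]{R2017}}]\label{lem:matrix}
For every word $v$, the upper left entry of $M_v$ is $T_v$.
\end{lemma}

At $x=0$ the matrices are triangular, and the lemma reduces to~\eqref{eqn:fine}.

\subsection{Earlier work on the polynomials $P_j$}\label{sec:earlier}
The first polynomials were known long before the general theory: $P_1$ goes back to Carlitz~\cite{C1967}, and Howard~\cite{H1971} treated $p=2$ and $j\leq4$.
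For $p=2$, for instance,
\begin{equation}\label{eqn:howard}
P_1=\tfrac12X_{\tL\tO},\qquad
P_2=-\tfrac18X_{\tL\tO}+\tfrac18X_{\tL\tO}^2+X_{\tL\tO\tO}+\tfrac14X_{\tL\tL\tO}.
\end{equation}

The only earlier proof of the general coefficient formula that we know of is the one in~\cite{SW2017}.
We keep its outline: the functions $r_w$, the product formula for $\overline T_v$, its expansion by means of $\exp$ and $\log$, and the separating word $\tN^J\tO^J$ used below are all due to Spiegelhofer and Wallner.
We replace the two steps that take up most of their proof.

The first is the closed form of $r_w$.
It is derived in~\cite{SW2017} from Carlitz' recurrence, by an induction with three cases and two auxiliary identities.
We observe that the numerator of $r_w-1$ is the determinant of a product of $2\times2$ matrices, so that the closed form follows from $\det M_d=px$.
The same determinant shows where the two admissibility conditions come from.

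The second is uniqueness.
Block counts constrain each other (for example, $\abs n_{\tL\tO\tO}\leq\abs n_{\tL\tO}$), and for this reason the variables are ordered in~\cite{SW2017} and eliminated one by one in a further induction.
We give a substitution that raises one count by $1$ and leaves the others under consideration unchanged.
The vectors of counts therefore fill arbitrarily large cubes, and ordinary interpolation applies.
The identity behind this substitution also yields the product formula at once.

The tools themselves are classical.
Treating carries by a transfer matrix is familiar from Holte's work~\cite{H1997}, and taking determinants in a matrix product is the usual proof of the relation between consecutive convergents of a continued fraction.
Our inclusion--exclusion identity is M\"obius inversion on the intervals of a chain; for expansions of general sequences in block counts, see~\cite{AMS1992,MM1989}.
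Separating words also appear in Kropf and Wagner~\cite{KW2016}, where they make block counts additive, and in Kiyashko~\cite[Lemma~3.1]{K2023}, where they give linear independence of a related family of counts.

\section{Results}\label{sec:results}
\subsection{Uniqueness of $P_j$}
The first proposition concerns digits only.

\begin{proposition}\label{prp:unique}
For all integers $J,N\geq1$, the set of vectors $(\abs n_w)_{w\in W_J}$, $n\geq0$, contains a translate of the cube $\{0,\ldots,N\}^{W_J}$.
Consequently, a complex polynomial in the variables $X_w$, $w\in W$, that vanishes at $(\abs n_w)_{w\in W}$ for all $n\geq0$ is the zero polynomial.
\end{proposition}

\subsection{Determining the coefficients of $P_j$}
Let $w$ be any word of length at least $2$, admissible or not, and write $w=cua$ with digits $c,a$ and a word $u$.
Its \emph{truncations} are
\[
w_L=ua,\qquad w_R=cu,\qquad w_{LR}=u,
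\]
and we define
\begin{equation}\label{eqn:rw}
r_w=\frac{\overline T_w\,\overline T_{w_{LR}}}{\overline T_{w_L}\,\overline T_{w_R}}.
\end{equation}
This is a rational function with $r_w(0)=1$.
In~\cite{SW2017}, leading zeros are removed from the truncations.
Since $\overline T_v$ depends only on the value of $v$, both conventions give the same $r_w$.

\begin{proposition}\label{prp:product}
For every word $v$ we have
\[
\overline T_v=\prod_{\abs w\geq2}r_w^{\abs v_w},
\]
where $w$ runs through all words of length at least $2$.
\end{proposition}

We can now state the theorem in full.
It comprises Theorem~0 together with Proposition~2.1 and Theorem~2.3 of~\cite{SW2017}.

\begin{theorem}\label{thm:main}
For each $j\geq0$, exactly one polynomial $P_j$ in the variables $X_w$, $w\in W$, satisfies~\eqref{eqn:represent}.
It has degree $j$ and involves only variables with $w\in W_j$.
For distinct $w^{(1)},\ldots,w^{(\ell)}\in W$ and integers $k_1,\ldots,k_\ell\geq1$, the coefficients $c_j$ of $X_{w^{(1)}}^{k_1}\cdots X_{w^{(\ell)}}^{k_\ell}$ in the polynomials $P_j$ satisfy
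\begin{equation}\label{eqn:main}
\sum_{j\geq0}c_jx^j=\prod_{i=1}^{\ell}\frac{\bigl(\log r_{w^{(i)}}(x)\bigr)^{k_i}}{k_i!}.
\end{equation}
\end{theorem}

The last ingredient is the closed form of $r_w$, which for admissible $w$ is~\cite[Proposition~2.5]{SW2017}.

\begin{proposition}\label{prp:numerator}
Let $w=w_{\mu-1}\cdots w_0$ be a word of length $\mu\geq2$, and put $c=w_{\mu-1}$ and $a=w_0$.
Then
\begin{equation}\label{eqn:det}
T_wT_{w_{LR}}-T_{w_L}T_{w_R}=c\,(p-1-a)\,p^{\mu-2}x^{\mu-1},
\end{equation}
and therefore
\begin{equation}\label{eqn:closed}
r_w=1+\frac{\alpha_wx^{\mu-1}}{\overline T_{w_L}\overline T_{w_R}},
\qquad
\alpha_w=\frac c{c+1}\cdot\frac{p-1-a}{a+1}\prod_{i=1}^{\mu-2}\frac p{(w_i+1)^2}.
\end{equation}
In particular, $r_w=1$ if $w\notin W$, while $\log r_w$ has order exactly $\abs w-1$ at $x=0$ if $w\in W$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
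We \emph{define} polynomials $P_j$ by
\begin{equation}\label{eqn:master}
\sum_{j\geq0}P_jx^j=\prod_{w\in W}\exp\bigl(X_w\log r_w(x)\bigr).
\end{equation}
By Proposition~\ref{prp:numerator}, the factors with $w\notin W_j$ are $1+\LandauO(x^{j+1})$.
Hence the product converges as a formal power series in $x$, and $P_j$ is a polynomial in the variables $X_w$, $w\in W_j$.
Expanding the exponentials gives~\eqref{eqn:main}.
The right hand side of~\eqref{eqn:main} has order exactly $\sum_ik_i(\abs{w^{(i)}}-1)\geq\sum_ik_i$.
Thus $P_j$ has degree at most $j$ and contains the monomial $X_{\tL\tO}^j$, so its degree is $j$.

Now let $v$ be a word of value $n$, and substitute $X_w=\abs n_w$ in~\eqref{eqn:master}.
The product becomes $\prod_{w\in W}r_w^{\abs v_w}$.
This equals $\overline T_v$ by Proposition~\ref{prp:product}, because $r_w=1$ for $w\notin W$.
Comparing coefficients of $x^j$ yields~\eqref{eqn:represent}.
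By Proposition~\ref{prp:unique}, no other polynomial satisfies~\eqref{eqn:represent}.
\end{proof}

\begin{example}
For $p=2$, formula~\eqref{eqn:closed} gives $r_{\tL\tO}=1+x/2$, $\alpha_{\tL\tO\tO}=1$ and $\alpha_{\tL\tL\tO}=1/4$.
The product~\eqref{eqn:master} is therefore
\[
\exp\Bigl(\bigl(\tfrac12x-\tfrac18x^2\bigr)X_{\tL\tO}+x^2X_{\tL\tO\tO}+\tfrac14x^2X_{\tL\tL\tO}\Bigr)+\LandauO(x^3),
\]
and we recover~\eqref{eqn:howard}.
\end{example}

\begin{remark}
The primality of $p$ is used only through Kummer's theorem.
All of the above remains true in an arbitrary base $p\geq2$, if $\vartheta_p(j,n)$ is taken to be the number of $t\in\{0,\ldots,n\}$ for which the addition of $t$ and $n-t$ produces exactly $j$ carries.
\end{remark}

\section{Proofs}\label{sec:proofs}
\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Let $v=v_{\mu-1}\cdots v_0$ have value $n$.
Addition in base $p$ puts the decompositions $n=t+t'$, where $t,t'\geq0$, in bijection with the solutions of
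\[
t_i+t'_i+\gamma_i=v_i+p\gamma_{i+1}\qquad(0\leq i<\mu)
\]
in digits $t_i,t'_i$ and carries $\gamma_i\in\{0,1\}$ with $\gamma_0=\gamma_\mu=0$.
By Kummer's theorem, $\nu_p\binom nt=\gamma_0+\cdots+\gamma_{\mu-1}$.
Fix the carries and put $d=v_i$.
For $(\gamma_{i+1},\gamma_i)=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, the $i$-th equation has respectively $d+1$, $d$, $p-1-d$, $p-d$ solutions $(t_i,t'_i)$.
This number, multiplied by $x^{\gamma_i}$, is the entry of $M_d$ in row $\gamma_{i+1}$ and column $\gamma_i$, where rows and columns are numbered $0,1$.
Multiplying over $i$ and summing over the carries, we find that $T_v$ is the $(0,0)$ entry of $M_v$.
\end{proof}

The next two proofs use the same identity.
If $\abs v\geq2$ and $w$ is nonempty, then
\begin{equation}\label{eqn:inex}
\abs v_w+\abs{v_{LR}}_w-\abs{v_L}_w-\abs{v_R}_w=
\begin{cases}1,&w=v;\\0,&w\neq v.\end{cases}
\end{equation}
Indeed, an occurrence of $w$ that is not the whole of $v$ lies in $v_L$ or in $v_R$, and it lies in both exactly when it lies in $v_{LR}$.

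\begin{proof}[Proof of Proposition~\ref{prp:unique}]
Put $s=\tN^J\tO^J$, and consider a concatenation $u_1s\,u_2s\cdots u_ms$ with arbitrary words $u_i$.
A word $w\in W_J$ has at most $J+1$ letters.
An occurrence of $w$ crossing the left boundary of one of the displayed copies of $s$ would thus end with $\tN$, and one crossing the right boundary would begin with $\tO$.
Both are excluded by admissibility, so that
\begin{equation}\label{eqn:separator}
\abs{u_1s\,u_2s\cdots u_ms}_w=\abs{u_1}_w+\cdots+\abs{u_m}_w+m\abs s_w
\qquad(w\in W_J).
\end{equation}
Form one long word by concatenating $N$ copies of $v_L\,s\,v_R\,s$ for each $v\in W_J$, in any order.
By~\eqref{eqn:separator} and~\eqref{eqn:inex}, each substitution
\[
v_L\,s\,v_R\,s\ \longmapsto\ v\,s\,v_{LR}\,s
\]
applied to one of these copies raises the count of $v$ by $1$ and preserves the count of every other word in $W_J$.
For each $v$ independently, we may apply it to any number of copies between $0$ and $N$.
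The values $n$ of the resulting words give the required translate of the cube.

A polynomial as in the second statement involves only variables $X_w$ with $w\in W_J$, and has degree at most $N$, for suitable $J$ and $N$.
It vanishes on a product of sets having $N+1$ elements each, and so it is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:product}]
Call the product $F_v$; only finitely many of its exponents are nonzero.
If $\abs v\leq1$, then $F_v=1=\overline T_v$, since $T_v$ is constant by Lemma~\ref{lem:matrix}.
If $\abs v\geq2$, then~\eqref{eqn:inex} and~\eqref{eqn:rw} give
\[
\frac{F_v\,F_{v_{LR}}}{F_{v_L}\,F_{v_R}}=r_v=\frac{\overline T_v\,\overline T_{v_{LR}}}{\overline T_{v_L}\,\overline T_{v_R}},
\]
and $F_v=\overline T_v$ follows by induction on $\abs v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:numerator}]
Write $w=cua$.
The top row of $M_c$ has the entries $c+1$ and $cx$, and the left column of $M_a$ has the entries $a+1$ and $p-1-a$.
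Lemma~\ref{lem:matrix}, applied to the four words $u$, $ua$, $cu$ and $cua$, therefore says that
\[
\begin{pmatrix}T_u&T_{ua}\\T_{cu}&T_{cua}\end{pmatrix}
=
\begin{pmatrix}1&0\\c+1&cx\end{pmatrix}
M_u
\begin{pmatrix}1&a+1\\0&p-1-a\end{pmatrix}.
\]
For every digit $d$ we have
\[
\det M_d=\bigl((d+1)(p-d)-d(p-1-d)\bigr)x=px.
\]
Hence $\det M_u=(px)^{\mu-2}$, and taking determinants gives~\eqref{eqn:det}.
To obtain~\eqref{eqn:closed}, divide by $T_{w_L}T_{w_R}$, which by~\eqref{eqn:fine} equals
\[
\overline T_{w_L}\overline T_{w_R}\,(c+1)(a+1)\prod_{i=1}^{\mu-2}(w_i+1)^2.
\]
Finally, $\log r_w=\alpha_wx^{\mu-1}+\LandauO(x^\mu)$, and $\alpha_w\neq0$ holds exactly when $c\neq\tO$ and $a\neq\tN$, that is, when $w\in W$.
\end{proof}

\end{document}
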